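\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\def\pit{\mathrm{pit}}
\def\tw{\mathrm{tw}}
\def\td{\mathrm{td}}
\def\pw{\mathrm{pw}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}

\title{Positive-Instance Driven Graph Searching\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Positive-instance driven algorithms for treewidth and its relatives
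generate only subinstances with a positive answer, but they have to compare
these subinstances in pairs. Bannach and Berndt (WADS 2019) identified the
positive subinstances with the winning region of a search game, the \emph{pit},
and computed a pit with $p$ configurations on an $n$-vertex graph in time
$O(p^2n^2)$. We break the quadratic bound for all graphs and any number $k$ of
searchers with a deterministic algorithm that runs in time $p^{1.96}n^{O(1)}$.
We also obtain time $2^{3k/2}p\,n^{O(1)}$, and time $p^{1+o(1)}n^{O(1)}$ unless
the pit contains a Boolean subcube of dimension $\Omega(\log p)$. These bounds
carry over to treewidth, $q$-branched treewidth, and dependency-treewidth. For
pathwidth and treedepth, time $O(pn^2)$ suffices.
\end{abstract}

\section{Introduction}

A dynamic program for a decision problem may have far fewer positive
subinstances than negative ones. Tamaki~\cite{Tamaki} turned this observation
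into very successful exact solvers for treewidth, the first of which builds on
the algorithm of Arnborg, Corneil, and Proskurowski~\cite{ACP}. He calls an
algorithm \emph{positive-instance driven} (PID) if it assembles positive
subinstances from smaller ones and never generates the others. Bannach and
Berndt~\cite{BB19} recast the method in terms of the search game of Fomin,
Fraigniaud, and Nisse~\cite{FFN}. The positive subinstances become the
configurations from which $k$ searchers win on a graph $G$, and these form
$\pit(G,k)$. The main results of~\cite{BB19} are that a pit with $p$
configurations can be computed in time $O(p^2n^2)$, and that five width
parameters can be decided within this bound.

The square comes from gluing: to discover a disconnected configuration, one
searches for two known configurations that do not touch and that have at most
$k$ neighbors together. For the same reason, Tamaki's bound for his second
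algorithm is a product of two numbers of positive subinstances~\cite{Tamaki}.
Several data structures speed up this search in practice, among them Tamaki's
block sieve~\cite{Tamaki}, a trie of Trimble~\cite{Trimble}, and a randomized
structure in the journal version~\cite{BB22} of~\cite{BB19}. To our knowledge,
no worst-case bound with an exponent below two was known. The search resembles
the orthogonal vectors problem, which suggests that the square might be
necessary. We show that it is not. Our contributions are as follows, where $O^*$
hides factors polynomial in $n$ and all algorithms are deterministic.

\begin{description}
\item[Contribution I: The pit in subquadratic time.]~\newline
For every graph and every $k$ we compute the pit in time $O^*(p^{1.96})$
(Theorem~\ref{thm:main}). The central observation is a dichotomy. If the parts
of a glued configuration leave many searchers unused, then either it is close to
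a smaller winning configuration, or it can be reconstructed from exponentially
many pairs. In the second case most pairs can be skipped.

\item[Contribution II: Better bounds for all five parameters.]~\newline
The exponent $1.96$ carries over to treewidth, $q$-branched treewidth, and
dependency-treewidth. For pathwidth and treedepth a short argument gives the
exponent $1$ (Theorem~\ref{thm:parameters}).

\item[Contribution III: Almost linear time for many pits.]~\newline
We compute the pit in time $O^*(2^{3k/2}p)$ and in time
$O^*(p\cdot2^{O(\sqrt{\mu\log p})})$, where $\mu$ is at most the dimension of
the largest Boolean subcube in the pit (Theorems~\ref{thm:fpt}
and~\ref{thm:almost}). In particular, the exponent is $1+o(1)$ on graphs of
bounded average degree whenever $k=o(n)$.
\end{description}

The best conceivable bound is $O^*(p)$ on all inputs. We neither prove nor
refute it. We also make no attempt to optimize the polynomial factors, which are
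larger than the factor $n^2$ of~\cite{BB19}.

We use several known tools: triangle listing~\cite{CN}, the idea behind the
errata trees of Cole, Gottlieb, and Lewenstein~\cite{CGL}, the enumeration of
connected sets by Fomin and Villanger~\cite{FV}, a coloring argument of
Seymour~\cite{Seymour}, and the branching for important separators due to
Marx~\cite{Marx} and Chen, Liu, and Lu~\cite{CLL}. Korhonen~\cite{Korhonen} has
used the last of these for a related task, namely to list small minimal
separators with fixed-parameter delay. Except for triangle listing, we prove the
versions that we need.

\section{Graph Searching}

Fix a graph $G=(V,E)$ with $n$ vertices and a number $k\geq1$ of searchers. For
$C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in
$C$, and let $N[C]=N(C)\cup C$. We write $C+v$ and $C-v$ for adding and removing
a vertex. The \emph{components} of $C$ are the vertex sets of the components of
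$G[C]$, and $C$ is \emph{connected} if it has exactly one. Two sets $A,B$ are
\emph{apart} if $N[A]\cap B=\emptyset$. For $X\subseteq V$ and
$Z\subseteq V\setminus X$ put
\[
  f_X(Z)=|N(Z)\setminus X|=|N[Z]\setminus X|-|Z|.
\]
As a coverage function minus a modular function, $f_X$ is submodular:
$f_X(Y\cap Z)+f_X(Y\cup Z)\leq f_X(Y)+f_X(Z)$. Families of vertex sets are
stored in tries, so a look-up takes time $O(n)$.

\subsection{The Rules of the Pit}

A configuration of the game is the set $C$ of vertices on which the fugitive may
hide. The searchers have to guard $N(C)$, and the number of spare searchers is
the \emph{slack}
\[
  s(C)=k-|N(C)|.
\]
In a \emph{fly-move} a spare searcher is placed on some $v\in C$, which leads to
$C-v$. In a \emph{reveal-move} the fugitive has to commit to a component of $C$.

\begin{definition}[Winning Sets]
The family $\cP$ of \emph{winning} sets is the smallest family that contains
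$\emptyset$ and every $C\subseteq V$ for which one of the following holds:
\begin{description}
\item[\normalfont(fly)] $s(C)\geq1$ and $C-v\in\cP$ for some $v\in C$;
\item[\normalfont(reveal)] $s(C)\geq0$, and $C$ has at least two components, all
of which are in $\cP$.
\end{description}
\end{definition}

The nonempty winning sets are the vertices of the graph $\pit(G,k)$
of~\cite{BB19}, and the moves between them are its edges. The empty set is
included for convenience, and we write $p=p(G,k)=|\cP|$. At most $2n$ edges
leave a configuration, so they can be added in time $O^*(p)$ once $\cP$ is
known. A \emph{reverse fly-move} takes a winning set $C$ to a set $C+v$ with
$s(C+v)\geq1$, which is winning again. We will often use that
$s(C-v)\geq s(C)-1$, and that $N(Q)\subseteq N(C)$ if $Q$ is a union of
components of $C$.

\begin{lemma}\label{lem:basic}
(i) A set $C$ is winning if, and only if, $s(C)\geq0$ and all its components are
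winning. In particular, every union of components of a winning set is winning.
(ii) If $C\neq\emptyset$ is winning and $s(C)\geq1$, then $C-v$ is winning for
some $v\in C$.
\end{lemma}
\begin{proof}
In (i), sufficiency is immediate from the definition. We show necessity by
induction on $|C|$, where only the case that $C$ wins by a fly-move to $C-v$
needs an argument. Components of $C$ that avoid $v$ are components of $C-v$. The
component $Q$ containing $v$ has $s(Q)\geq1$. Thus $s(Q-v)\geq0$, and the
components of $Q-v$ are components of $C-v$. So $Q-v$ is winning, and hence $Q$
is.

For (ii) take a component $Q$ of $C$. It is winning and connected, so some $Q-v$
is winning. By~(i), so is $C-v$.
\end{proof}

\subsection{Putting Spare Searchers to Work}

A winning set with large slack is surrounded by many other winning sets.

\begin{lemma}\label{lem:extend}
If $C$ is winning, $C\subseteq U$, and $|N[U]\setminus C|\leq k$, then $U$ can be
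reached from $C$ by reverse fly-moves.
\end{lemma}
\begin{proof}
Every $Z$ with $C\subsetneq Z\subseteq U$ has
$|N(Z)|=|N[Z]\setminus C|-|Z\setminus C|\leq k-1$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $\dim(C)=\min\{|C|,s(C)\}$. For every winning set $C$ and every
$j\leq\dim(C)$ there is a set $D\subseteq C$ of size $j$ such that
$C\setminus L$ is winning for all $L\subseteq D$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:basic}(ii) $j$ times, and let $D$ consist of the removed
vertices. Then $C\setminus D$ is winning and
$|N[C]\setminus(C\setminus D)|=|N(C)|+j\leq k$. Lemma~\ref{lem:extend} applies
to every set between $C\setminus D$ and $C$.
\end{proof}

An arbitrary subset of a winning set need not be winning. The uncrossing
argument familiar from monotonicity proofs~\cite{BS} gives a sufficient
condition.

\begin{lemma}\label{lem:shrink}
Let $C$ be winning and $Y\subseteq C$. If $|N(Y)|\leq|N(Z)|$ for all $Z$ with
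$Y\subseteq Z\subseteq C$, then $Y$ is winning.
\end{lemma}
\begin{proof}
For $Z\subseteq C$, submodularity gives
$|N(Y\cap Z)|\leq|N(Z)|+|N(Y)|-|N(Y\cup Z)|\leq|N(Z)|$, that is,
$s(Y\cap Z)\geq s(Z)$. We show by induction on $|Z|$ that $Y\cap Z$ is winning
for every winning $Z\subseteq C$. This is clear for $Z=\emptyset$. If $Z$ wins
by a fly-move to $Z-v$, then $Y\cap Z$ either equals the winning set
$Y\cap(Z-v)$ or has a fly-move to it. If $Z$ wins by a reveal-move, then every
component of $Y\cap Z$ is a component of a winning set $Y\cap Q$, where $Q$ is a
component of $Z$, and Lemma~\ref{lem:basic}(i) applies. The case $Z=C$ is the
claim.
\end{proof}

Finally, we need a variant of a lemma of Fomin and Villanger~\cite{FV}.

\begin{lemma}\label{lem:grow}
Given $I,X\subseteq V$ and integers $a,b\geq0$, we can list in time
$O^*\big(\binom{a+b}{a}\big)$ all connected sets $B\subseteq V\setminus X$ with
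$N(B)\cap I=\emptyset$, $|B\setminus I|\leq a$, and $f_X(B)\leq b$.
\end{lemma}
\begin{proof}
Try every start vertex. Maintain a connected set $Z$, meant to be inside $B$,
and a set $R$, initially empty and meant to be inside $N(B)$. As long as there
is a vertex $y\in N(Z)\setminus(X\cup R)$, add it to $Z$ if $y\in I$, and
otherwise branch into adding it to $Z$ or to $R$. Allow at most $a$ branching
decisions of the first kind and at most $b$ of the second. The search tree has
depth at most $n$ and at most $\binom{a+b}{a}$ leaves, and every admissible $B$
containing the start vertex appears at a leaf.
\end{proof}

\section{Computing the Pit}\label{sec:pit}

The algorithm works in rounds $i=1,\dots,n$ and maintains a family
$\cD\subseteq\cP$ of discovered sets. At the start of round $i$ the following
invariant holds:
\begin{quote}
$\cD$ is closed under reverse fly-moves and contains every winning set with
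fewer than $i$ vertices.
\end{quote}
Initially, $\cD$ is the closure of $\{\emptyset\}$. During a round $\cD$ does
not change, and several procedures \emph{offer} candidate sets. An offered set
$Z$ is \emph{accepted} if $s(Z)\geq0$ and all its components are in $\cD$.
Accepted sets are winning by Lemma~\ref{lem:basic}. When $Z$ is accepted for the
first time in a round, we also offer $Z-v$ for all $v\in Z$. At the end of the
round we add the accepted sets to $\cD$ and close it under reverse fly-moves. An
offer takes polynomial time, and the recursive offers and the closure take time
$O^*(p)$ per round.

A \emph{target} is a winning set $C\notin\cD$ with $|C|=i$. To maintain the
invariant we have to \emph{find} every target, that is, to make sure that it is
accepted. All winning proper subsets of a target $C$ are in $\cD$. By
Lemma~\ref{lem:basic}(ii) we have $s(C)=0$. So $C$ wins by a reveal-move, and it
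is accepted as soon as it is offered.

We split every target as $C=A\cup B$ in the following way. Call a vertex of
$N(C)$ \emph{private} to a component of $C$ if it is adjacent to no other
component. Let $B$ be a component with the fewest private vertices, and let
$A=C\setminus B$. Both parts are in $\cD$. Since $N(C)=N(A)\cup N(B)$ has
exactly $k$ elements, and since $N(A)\setminus N(B)$ contains the private
vertices of all other components,
\begin{equation}\label{eq:slack}
  s(A)=|N(B)\setminus N(A)|\;\leq\;|N(A)\setminus N(B)|=s(B).
\end{equation}
Throughout a round we write $d=|\cD|$ and $\ell=\max\{1,\lceil\log_2d\rceil\}$.
The subsets of $A$ and $B$ given by Lemma~\ref{lem:cube} lie in $\cD$, so
\begin{equation}\label{eq:dim}
  \dim(A)\leq\ell\quad\text{and}\quad\dim(B)\leq\ell.
\end{equation}
Each of the following subsections finds the targets of one type. The integer
$m\geq1$ is a threshold that will be fixed at the end.

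\subsection{Three or More Components}

\begin{lemma}\label{lem:triangle}
All targets with at least three components can be found in time $O^*(d^{3/2})$.
\end{lemma}
\begin{proof}
We build an auxiliary graph. For every $Z\in\cD$ and every two distinct
components $Q,Q'$ of $Z$, put $R=Z\setminus(Q\cup Q')$ and create an edge
between the nodes $(R,Q)$ and $(R,Q')$. There are at most $n^2d$ edges. The
triangles of a graph with $e$ edges can be listed in time
$O(e^{3/2})$~\cite{CN}. For each triangle $(R,Q),(R,Q'),(R,Q'')$ we offer
$R\cup Q\cup Q'\cup Q''$. If a target has distinct components $Q,Q',Q''$, then
deleting any one of them leaves a member of $\cD$. So the target arises from a
triangle.
\end{proof}

\subsection{Little Slack}

If $s(B)\leq m$, then $N(A)$ and $N(B)$ differ in at most $2m$ vertices
by~\eqref{eq:slack}. We first assign keys to the neighborhoods such that similar
neighborhoods share a key. The construction is a simple symmetric relative of
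the errata trees of~\cite{CGL}.

\begin{lemma}\label{lem:keys}
Let $\cM$ be a family of at most $2^\ell$ subsets of $V$ and let $e\geq0$. In
time $O^*\big(|\cM|\binom{\ell+e}{e}\big)$ we can assign to each $M\in\cM$ at
most $\binom{\ell+e}{e}$ subsets of $V$, its \emph{keys}, such that any
$M,M'\in\cM$ that differ in at most $e$ vertices have a common key $K$ with
$M\cap M'\subseteq K\subseteq M\cup M'$.
\end{lemma}
\begin{proof}
Regard sets as bit strings of length $n$. We build a binary tree in which a node
of depth $j$ is a string of length $j$ and holds a subfamily of $\cM$. The root
holds $\cM$. At a node of depth $j<n$, choose a most frequent value of bit $j+1$
among the sets held there. The \emph{heavy} child appends this value. It holds
those sets of the node whose first $j+1$ bits differ from its string in at most
$e$ positions. The \emph{light} child appends the other value and holds those
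sets of the node that have this other value in bit $j+1$. Nodes that hold
nothing are discarded. The keys of $M$ are the nodes of depth $n$ that hold $M$.

Given $M$ and $M'$, walk down from the root, taking the light child if both sets
have the less frequent value and the heavy child otherwise. Each appended bit
agrees with $M$ or with $M'$. Thus the string deviates from either set only
where the two differ, both sets are held along the whole walk, and the final
node is a key as required.

Consider a node that holds $M$ and at most $2^a$ sets in total, and at which $M$
has $b$ deviations left. We claim that at most $\binom{a+b}{b}$ of its
descendants at any fixed distance hold $M$, and use induction on the distance.
If $M$ has the chosen frequent value, it passes only to the heavy child.
Otherwise $a\geq1$, the light child holds at most $2^{a-1}$ sets, and entering
the heavy child costs a deviation. This gives at most
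$\binom{a-1+b}{b}+\binom{a+b-1}{b-1}=\binom{a+b}{b}$ descendants. Applied to the
root, the claim bounds both the number of keys and the work on every level.
\end{proof}

Two sets with a common key need not be apart, and we cannot afford to inspect
all pairs that touch. We therefore extend keys to separators. Say that $X$
\emph{fences} $S$ from $T$ if $S\cap X=\emptyset$ and no component of
$V\setminus X$ meets both $S$ and $T$. The next lemma uses the branching for
important separators~\cite{CLL,Marx}.

\begin{lemma}\label{lem:fence}
Given $K,S,T\subseteq V$ and $j\geq0$, we can list in time $O^*(4^j)$ at most
$4^j$ sets $X$ that fence $S$ from $T$, with the following property. Suppose
that $B\supseteq S$ is disjoint from $K\cup T$, that $f_K(B)\leq j$, and that
\begin{equation}\label{eq:extreme}
  f_K(Z)>f_K(B)\quad\text{for all $Z$ with $S\subseteq Z\subsetneq B$.}
\end{equation}
Then some listed set satisfies $K\subseteq X\subseteq K\cup N(B)$.
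\end{lemma}
\begin{proof}
We recurse on pairs $(X,T')$, starting with $(K,T)$. Call $Z$ \emph{feasible} if
$S\subseteq Z\subseteq V\setminus(X\cup T')$, and stop if there is no feasible
set. Let $\lambda$ be the minimum of $f_X$ over the feasible sets. By
submodularity the minimizers are closed under intersection, and the smallest
minimizer $Z^*$ can be computed in polynomial time. If
$|X\setminus K|+\lambda>j$, stop. Otherwise, if $\lambda=0$, output $X$, which
fences $S$ from $T$ because $N(Z^*)\subseteq X$. In the remaining case pick
$y\in N(Z^*)\setminus X$ and recurse on $(X+y,T')$ and on $(X,T'\cup N[y])$.

In the first branch $\lambda$ drops by at most one. In the second it grows,
since every former minimizer contains $Z^*$ and hence a neighbor of $y$. So
$2(j-|X\setminus K|)-\lambda$ decreases in both branches. This quantity is
initially at most $2j$, and it is positive whenever we branch. Hence there are
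at most $4^j$ leaves.

Now let $B$ be as in the statement, and consider a call with
$K\subseteq X\subseteq K\cup N(B)$ and $T'\cap B=\emptyset$, such as the first
one. Then $B$ is feasible and $f_X(B)=f_K(B)-|X\setminus K|$, so the call
outputs $X$ or branches. For $S\subseteq Z\subsetneq B$ we have
$f_X(Z)\geq f_K(Z)-|X\setminus K|>f_X(B)$. If $B\not\subseteq Z^*$, this would
give
\[
  f_X(B\cup Z^*)\leq f_X(Z^*)+f_X(B)-f_X(B\cap Z^*)<\lambda,
\]
although $B\cup Z^*$ is feasible. Thus $B\subseteq Z^*$, and a branching vertex
$y$ is not in $B$. Either $y\in N(B)$ or $N[y]\cap B=\emptyset$, so one of the
two recursive calls again satisfies our assumptions.
\end{proof}

\begin{lemma}\label{lem:join}
All targets with $s(B)\leq m$ can be found in time
$O^*\big(p\cdot4^m\binom{\ell+2m}{2m}\big)$.
\end{lemma}
\begin{proof}
Let $\gamma=\binom{\ell+2m}{2m}$ and apply Lemma~\ref{lem:keys} to
$\{N(Z)\mid Z\in\cD\}$ with $e=2m$. Then perform three steps.
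\begin{enumerate}
\item Consider every connected $B'\in\cD$ and every key $K$ of $N(B')$ with
$K\cap B'=\emptyset$ and $f_K(B')\leq m$. For all $X$ with
$K\subseteq X\subseteq K\cup N(B')$ and all $v\in B'$, file $B'$ under the label
$(X,v,f_X(B'))$.
\item Consider every $Z\in\cD$ and every $Y$ that is empty or a component of $Z$
and for which $A'=Z\setminus Y$ is in $\cD$. For every $v\in V$ and every key
$K$ of $N(A')$, run Lemma~\ref{lem:fence} with $S=Y+v$, $T=N[A']$, and $j=m$.
For each listed $X$ record the \emph{request} $(A',X,v)$.
\item For each distinct request $(A',X,v)$ and each $B'$ filed under a label
$(X,v,c)$ with $c\leq k-|X\cup N(A')|$, offer $A'\cup B'$.
\end{enumerate}

\emph{Running time.} The first two steps take time $O^*(d\gamma4^m)$. In the
third step $B'$ is connected, contains $v$, and avoids $X$. As $X$ fences
$\{v\}$ from $N[A']$, the sets $A'$ and $B'$ are apart. Moreover,
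$|N(A'\cup B')|\leq|X\cup N(A')|+f_X(B')\leq k$. So $A'\cup B'$ is winning and
has $B'$ as a component. There are at most $np$ such pairs $(A',B')$. Each is
met at most once per label of $B'$, that is, at most $n\gamma2^m$ times.

\emph{Correctness.} Let $C=A\cup B$ be a target with $s(B)\leq m$.
By~\eqref{eq:slack}, the sets $N(A)$ and $N(B)$ have a common key $K$ with
$N(A)\cap N(B)\subseteq K\subseteq N(C)$. Thus $K\cap B=\emptyset$ and
$f_K(B)\leq s(A)\leq m$. Whenever $K\subseteq X\subseteq K\cup N(B)$, the set
$N(C)$ is the disjoint union of $X\cup N(A)$ and $N(B)\setminus X$, so
\begin{equation}\label{eq:count}
  |X\cup N(A)|+f_X(B)=k.
\end{equation}
Among the proper subsets $Y$ of $B$ that are empty or connected and satisfy
$f_K(Y)\leq f_K(B)$, choose an inclusion-maximal one.

We claim that $Y$ is winning, and may assume $Y\neq\emptyset$. Let
$Y\subseteq Z\subseteq B$ and let $Z'$ be the component of $Z$ that contains
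$Y$. By maximality, $Z'=Y$ or $f_K(Z')\geq f_K(B)$, and in both cases
$f_K(Z')\geq f_K(Y)$. Also $N(Y)\cap K\subseteq N(Z')$, because $K$ avoids $B$.
Hence $|N(Y)|\leq|N(Z')|\leq|N(Z)|$, and Lemma~\ref{lem:shrink} proves the
claim. By~\eqref{eq:count} with $X=K$ we have $|N(A\cup Y)|\leq k$. Therefore
$A\cup Y$ is a winning proper subset of $C$ and lies in $\cD$.

Choose $v\in B\setminus Y$ such that $S=Y+v$ is connected. If
$S\subseteq Z\subsetneq B$ and $Z'$ is the component of $Z$ containing $S$, then
$f_K(Z)\geq f_K(Z')>f_K(B)$ by the maximality of $Y$. So \eqref{eq:extreme}
holds, and the second step records a request $(A,X,v)$ with
$K\subseteq X\subseteq K\cup N(B)$. The first step has filed $B$ under
$(X,v,f_X(B))$. By~\eqref{eq:count}, the third step offers $C$.
\end{proof}

\subsection{Much Slack and No Small Chip}

\begin{definition}[Chip]
A \emph{chip} of a target $C$ is a nonempty set $L\subseteq C$ such that
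$C\setminus L$ is winning.
\end{definition}

For example, $A$ and $B$ are chips. A small chip means that $C$ is close to a
discovered set. We now show that the absence of small chips helps as well: it
makes many vertices of $C$ redundant. Since $|N[C]|=k+|C|$, every
$L\subseteq C$ satisfies
\begin{equation}\label{eq:loss}
  \big|N[C]\setminus N[C\setminus L]\big|=|L|+s(C\setminus L).
\end{equation}

\begin{lemma}\label{lem:redundant}
Let $C$ be a target and $D\subseteq C$. If $s(C\setminus L)<0$ for all nonempty
$L\subseteq D$, then there is a set $D'\subseteq D$ of size $\lceil|D|/2\rceil$
with $N[C\setminus D']=N[C]$.
\end{lemma}
\begin{proof}
For $y\in N[C]$ let $e_y=N[y]\cap C$, which is nonempty. We have
$y\notin N[C\setminus L]$ if, and only if, $e_y\subseteq L$. By~\eqref{eq:loss},
for every nonempty $L\subseteq D$ fewer than $|L|$ vertices $y$ satisfy
$e_y\subseteq L$.

Following Seymour~\cite{Seymour}, we show by induction on $|L|$ that every
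$L\subseteq D$ has a two-coloring in which no $e_y\subseteq L$ is monochromatic.
This is clear for $L=\emptyset$. Otherwise consider real variables $x_u$ for
$u\in L$ and the equations $\sum_{u\in e_y}x_u=0$ for $e_y\subseteq L$. There
are fewer equations than variables, so there is a nonzero solution. Color the
vertices with $x_u\neq0$ by their sign, and the rest of $L$ by induction. A set
$e_y\subseteq L$ that contains a nonzero entry contains both signs, and all
others are covered by the induction.

The larger color class of $D$ contains no $e_y$, and we take $D'$ inside it.
\end{proof}

\begin{lemma}\label{lem:sample}
All targets for which $s(B)\geq m$ and $B$ contains no chip of size at most $m$
can be found in time $O^*(d^2\,2^{-m/2}+p\cdot4^m)$.
\end{lemma}
\begin{proof}
For every $B'\in\cD$ with $|B'|<i$ and $\dim(B')\geq m$, compute a set
$D(B')\subseteq B'$ of size $m$ as in Lemma~\ref{lem:cube}. This only requires
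look-ups in $\cD$. For each $D'\subseteq D(B')$ of size $\lceil m/2\rceil$ form
the \emph{subcube} $\{B'\setminus L\mid L\subseteq D'\}\subseteq\cD$.

There are at most $d2^m$ subcubes, each with at least $2^{m/2}$ elements. In any
collection of them, some member of $\cD$ lies in at least a fraction $2^{m/2}/d$
of the subcubes. Hence the greedy algorithm yields a family $\cH\subseteq\cD$ of
size $O^*(d2^{-m/2})$ that meets every subcube. Using a counter for each member
of $\cD$, it runs in time $O^*(d4^m)$. For all $A'\in\cD$ and $H\in\cH$ we offer
\[
  Z(A',H)=A'\cup\big\{u\in V\setminus N[A']\;\big|\;N[u]\subseteq N[A'\cup H]\big\}.
\]
This stays within the claimed time.

Let $C=A\cup B$ be a target as in the statement. Since $B$ is a chip, $|B|>m$,
and so $D(B)$ is defined. For nonempty $L\subseteq D(B)$, the sets $A$ and
$B\setminus L$ are winning and apart, but their union is not winning. Thus
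$s(C\setminus L)<0$. Lemma~\ref{lem:redundant} provides a set $D'$, and $\cH$
contains a member $H$ of the corresponding subcube. Then $N[A\cup H]=N[C]$.
Therefore $Z(A,H)=C\cup J$ for some $J\subseteq N(B)\setminus N[A]$.

Consider any $Z$ with $C\subseteq Z\subseteq C\cup J$. We have $N[Z]=N[C]$ and
thus $s(Z)\geq0$. The components of $Z$ are those of $A$, which are in $\cD$,
and $U=Z\setminus A$. As $N[U]\setminus B\subseteq N(C)$,
Lemma~\ref{lem:extend} and the closure of $\cD$ under reverse fly-moves give
$U\in\cD$. So every such $Z$ is accepted when offered, and the recursive offers
lead from $C\cup J$ down to $C$.
\end{proof}

\subsection{Putting a Chip Back}

If $C$ has a small chip $L$, we can start from $C\setminus L\in\cD$ and search
for $L$. Trying all $\binom{n}{m}$ sets would be too slow. The search is easy if
the slack of $A$ is moderate.

\begin{lemma}\label{lem:moderate}
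All targets for which $A$ is connected, $s(A)\leq\ell$, and $B$ contains a chip
of size at most $m$ can be found in time $O^*\big(p\binom{\ell+m}{m}\big)$.
\end{lemma}
\begin{proof}
For every $Y\in\cD$ and every component $A'$ of $Y$, apply Lemma~\ref{lem:grow}
with $I=Y\setminus A'$, $X=N[A']$, $a=m$, and $b=\ell$. Offer $A'\cup B'$ for
each listed set $B'$. If $L$ is the chip, then $B$ is listed for
$Y=C\setminus L$ and $A'=A$, because $I=B\setminus L$ and $f_X(B)=s(A)$.
\end{proof}

If $s(A)>\ell$, then both parts have at most $\ell$ vertices by~\eqref{eq:slack}
and~\eqref{eq:dim}. We treat this case in a form that can be reused in
Section~\ref{sec:classes}. An \emph{$h$-small split} of a target $C$ is a pair
$(F,Q)$ in which $Q$ is a component of $C$, $F=C\setminus Q$, both sets have at
most $h$ vertices, and $|F|\leq s(F)$. The last condition says $|N[F]|\leq k$,
so all subsets of $F$ are winning by Lemma~\ref{lem:extend}. For $Z\supseteq Q$
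and $t\geq1$ define
\[
  \cJ_t(Z,Q)=\big\{J\subseteq V\setminus(Z\cup N[Q])\;\big|\;
  |J|\leq t\text{ and }|N[J]\setminus N[Z]|\leq t\big\}.
\]
This family is closed under taking subsets. Call $J\in\cJ_t(C,Q)$
\emph{affordable} if $|N[F\cup J]\setminus F|\leq k$. In that case
$F\cup J\in\cD$ by Lemma~\ref{lem:extend}.

The members of $\cJ_t(C,Q)$ are the false leads in the search for the chip. If
there are few, the search is fast. An unaffordable one reveals almost all of
$N(C)$. Many affordable ones give $F$ many supersets in $\cD$, which is possible
only for few sets $F$.

\begin{lemma}\label{lem:small}
Let $h,t,\tau$ be positive integers with $h,t\leq n^{O(1)}$, and let
$\beta=\binom{h+t}{t}$. Among the targets $C$ with an $h$-small split $(F,Q)$,
we can find
\begin{enumerate}
\item[(a)] in time $O^*(p2^t\tau)$ those for which $F$ contains a chip of size
at most $t$ and $|\cJ_t(C,Q)|\leq\tau$;
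\item[(b)] in time $O^*(p\beta^2)$ those for which some member of $\cJ_t(C,Q)$
is not affordable;
\item[(c)] in time $O^*(p\beta+d^2\beta/\tau)$ those for which $\cJ_t(C,Q)$ has
more than $\tau$ affordable members.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For every $Y\in\cD$, every component $Q'$ of $Y$, and every $v\in V$,
enumerate $\cJ_t(Y+v,Q')$, stopping after $2^t\tau$ members. Offer $(Y+v)\cup J$
for each member $J$. As the family is closed under subsets, backtracking needs
polynomial time per member.

Let $L$ be a smallest chip in $F$. Pick $v\in L$ and put $Y=C\setminus L$,
$S=Y+v$, and $L'=L-v$. Then $Y\in\cD$, and $Q$ is a component of $Y$. If
$L'\neq\emptyset$, then $S=C\setminus L'$ is not winning although
$F\setminus L'$ and $Q$ are. So $s(S)<0$, and \eqref{eq:loss} gives
$|N[C]\setminus N[S]|<t$. Hence $L'\in\cJ_t(S,Q)$, which also holds for
$L'=\emptyset$. Every $J\in\cJ_t(S,Q)$ satisfies $J\cap C\subseteq L'$ and
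$J\setminus C\in\cJ_t(C,Q)$. Thus $|\cJ_t(S,Q)|\leq2^t\tau$, the enumeration is
complete, and $C=S\cup L'$ is offered.

For the other two parts call $(F',U)$ a \emph{nested pair} if $U\in\cD$,
$F'\subseteq U$, $|F'|\leq h$, and $|U\setminus F'|\leq t$. A set $U$ occurs in
at most $\sum_{j=0}^t\binom{h+j}{j}\leq(t+1)\beta$ nested pairs. So all nested
pairs can be listed in time $O^*(d\beta)$.

(b) For every nested pair $(F',U)$ and every $u\in V$, apply
Lemma~\ref{lem:grow} with $I=\emptyset$, $X=N[U+u]$, $a=h$, and $b=t$. Offer
$F'\cup Q'$ for each listed set $Q'$.

Let $J\in\cJ_t(C,Q)$ be an inclusion-minimal unaffordable set. It is nonempty
since $|N(F)|\leq k$. Pick $u\in J$ and let $U=F\cup(J-u)$. By minimality,
$(F,U)$ is a nested pair. The set $X=N[F\cup J]$ is disjoint from $Q$, so
\[
  k<|X\setminus F|\leq|X\cap N(C)|+|N[J]\setminus N[C]|\leq|X\cap N(C)|+t.
\]
As $|N(C)|=k$, we obtain $f_X(Q)\leq|N(C)\setminus X|<t$. Hence $Q$ is listed
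and $C$ is offered.

(c) The set $F$ is the first entry of more than $\tau$ nested pairs
$(F,F\cup J)$. At most $(t+1)\beta d/\tau$ sets have this property. We determine
them by counting, and offer the union of each of them with each member of $\cD$.
\end{proof}

\subsection{Balancing the Cases}

\begin{theorem}\label{thm:main}
Given a graph $G$ and a number $k$, we can compute $\pit(G,k)$ deterministically
in time $O^*(p^{2-1/22})\subseteq O^*(p^{1.96})$.
\end{theorem}
\begin{proof}
In each round let
\[
  m=\lceil\ell/11\rceil,\qquad\beta=\binom{\ell+m}{m},\qquad
  \gamma=\binom{\ell+2m}{2m},\qquad\tau=\lceil2^{m/2}\beta\rceil.
\]
Run the procedures of all five lemmas in the following table, the last one with
$h=\ell$ and $t=m$. A target is found by the first row that applies to it.
\begin{center}
\begin{tabular}{lll}
\toprule
Case & Lemma & Time, up to $n^{O(1)}$\\
\midrule
$A$ is disconnected & \ref{lem:triangle} & $p^{3/2}$\\
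$s(B)\leq m$ & \ref{lem:join} & $p\,4^m\gamma$\\
$B$ contains no chip of size at most $m$ & \ref{lem:sample} & $d^22^{-m/2}+p\,4^m$\\
$s(A)\leq\ell$ & \ref{lem:moderate} & $p\beta$\\
otherwise & \ref{lem:small} & $p\,2^{3m/2}\beta+p\beta^2+d^22^{-m/2}$\\
\bottomrule
\end{tabular}
\end{center}
Only the last row needs a comment. There $A$ is connected and
$s(B)\geq s(A)>\ell$, so $|A|,|B|\leq\ell$ by~\eqref{eq:dim}. Thus $(F,Q)=(B,A)$
is an $\ell$-small split in which $F$ contains a chip of size at most $m$, and
one of the three parts of Lemma~\ref{lem:small} applies. The invariant is
therefore maintained, and $\cD=\cP$ after round $n$.

For every $x>0$ we have $\binom{a+b}{b}\leq(1+x)^a(1+1/x)^b$. Taking $x=1/11$
and $x=2/11$ yields
\[
  \beta\leq(12/11)^\ell\,12^m=O(2^{0.452\ell}),\qquad
  \gamma\leq(13/11)^\ell\,(13/2)^{2m}=O(2^{0.733\ell}).
\]
Hence $4^m\gamma$, $\beta^2$, and $2^{3m/2}\beta$ are all $O(2^{0.92\ell})$,
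which is $O(p^{0.92})$ since $2^\ell\leq2d\leq2p$. Finally,
$d^22^{-m/2}\leq d^{2-1/22}\leq p^{2-1/22}$.
\end{proof}

\section{From the Pit to Graph Parameters}

We refer to~\cite{BB19} for the definitions of the five parameters. Their
reduction to the pit does not depend on how the pit was computed.

\begin{fact}[{\cite[Lemma~4.2 and the proof of Theorem~4.3]{BB19}}]\label{fact:query}
Given $\pit(G,k+1)$, one can decide whether $G$ has treewidth, $q$-branched
treewidth, or dependency-treewidth at most $k$ by a single edge-alternating
distance query. Each edge weight is computable in polynomial time, and the query
takes time linear in the number of vertices and edges of the pit.
\end{fact}

For the two other parameters no gluing is needed to discover the relevant
configurations. For pathwidth this is folklore. For treedepth, reveal-moves are
needed only to evaluate configurations that have already been discovered.

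\begin{theorem}\label{thm:parameters}
Let $p=p(G,k+1)$. We can decide in time $O^*(p^{1.96})$ whether $G$ has
treewidth, $q$-branched treewidth, or dependency-treewidth at most $k$, and in
time $O(pn^2)$ whether it has pathwidth or treedepth at most $k$.
\end{theorem}
\begin{proof}
The first part follows from Theorem~\ref{thm:main} and Fact~\ref{fact:query}.
For the second, let $\cR$ be the closure of $\{\emptyset\}$ under reverse
fly-moves with $k+1$ searchers. It consists of the sets that can be ordered such
that every prefix has at most $k$ neighbors. We have $|\cR|\leq p$, and a
breadth-first search computes $\cR$ in time $O(n^2)$ per set. Pathwidth equals
the vertex separation number~\cite{Kinnersley}, so $\pw(G)\leq k$ if, and only
if, $V\in\cR$.

Recall that $\td(G[C])$ is $0$ for $C=\emptyset$, is $1+\min_{v\in C}\td(G[C-v])$
for connected $C$, and is the maximum over the components otherwise. Call $C$
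\emph{shallow} if $|N(C)|+\td(G[C])\leq k$. We claim that shallow sets are in
$\cR$. The recursion yields a rooted forest on $C$ with at most $\td(G[C])$
vertices on each root-leaf path, in which every edge of $G[C]$ joins an ancestor
to a descendant. Let $v_1,\dots,v_c$ be a preorder of this forest. A neighbor of
$\{v_j,\dots,v_c\}$ within $C$ precedes $v_j$ and has a descendant that does
not, so it is a proper ancestor of $v_j$. Hence $\{v_j,\dots,v_c\}$ has at most
$k$ neighbors, which proves the claim.

Evaluate the recursion on $\cR$ in order of size, using the value $\infty$ for
sets outside $\cR$. This takes time $O(n^2)$ per set and never underestimates
the treedepth. Components of shallow sets are shallow, and so is $C-v$ for an
optimal vertex $v$ of a connected shallow set $C$. By induction the computed
value is exact on shallow sets. As $V$ is shallow precisely if $\td(G)\leq k$,
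the value of $V$ gives the answer.
\end{proof}

\section{Almost Linear Bounds for Certain Pits and Graph Classes}\label{sec:classes}

With other parameters, the procedures of Section~\ref{sec:pit} come close to
linear time. By Fact~\ref{fact:query}, each bound in this section also applies
to the three variants of treewidth. The first one is $O^*(p)$ for $k=O(\log n)$.

\begin{theorem}\label{thm:fpt}
We can compute $\pit(G,k)$ in time $O^*(2^{3k/2}p)$.
\end{theorem}
\begin{proof}
In each round we use only the procedure of Lemma~\ref{lem:join}, with two
changes. In the first step we file each connected $B'\in\cD$ under
$(X,v,f_X(B'))$ for all $X\subseteq N(B')$ and $v\in B'$. In the second step $K$
ranges over all subsets of $N(A')$, and $j=\min\{s(A'),\lfloor k/2\rfloor\}$.

For a target $C=A\cup B$ take $K=N(A)\cap N(B)$. By~\eqref{eq:slack} we have
$s(A)\leq s(B)$ and $s(A)+s(B)\leq k$, so $f_K(B)=s(A)\leq k/2$. The correctness
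argument of Lemma~\ref{lem:join} now applies unchanged and shows that $C$ is
offered.

Each $B'$ has at most $n2^k$ labels, so the first and third steps take time
$O^*(2^kp)$. In the second step every choice of $Z$, $Y$, and $v$ costs
$O^*(2^{k-s(A')}4^j)$, and $2^{k-s(A')}4^j\leq2^{k+j}\leq2^{3k/2}$.
\end{proof}

The next bound allows any number of searchers. Let
$\mu=\max_{C\in\cP}\dim(C)$. By Lemma~\ref{lem:cube}, the family $\cP$ contains
a Boolean subcube of dimension $\mu$, so $\mu\leq\min\{k,\log_2p\}$.

\begin{theorem}\label{thm:almost}
We can compute $\pit(G,k)$ in time $O^*\big(p\cdot2^{O(\sqrt{\mu\log p})}\big)$.
This is $O^*(p^{1+o(1)})$ whenever $\mu=o(\log p)$.
\end{theorem}
\begin{proof}
If no singleton is winning, then $\cP=\{\emptyset\}$ and we are done. So assume
$\mu\geq1$. In round $i$ let $h$ be the maximum of $1$ and of $\dim(Z)$ over all
$Z\in\cD$ with $|Z|<i$. Then $h\leq\mu$, and $h\leq\ell$ by
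Lemma~\ref{lem:cube}. Let $C=A\cup B$ be a target.

If $s(B)\leq h$, then Lemma~\ref{lem:join} with $m=h$ finds $C$ in time
$O^*\big(p4^h\binom{\ell+2h}{2h}\big)$. Otherwise $|B|\leq h$. If in addition
$s(A)\leq h$, we find $C$ in time $O^*(p4^h)$ by applying Lemma~\ref{lem:grow}
for every $A'\in\cD$ with $I=\emptyset$, $X=N[A']$, and $a=b=h$, and offering
the unions.

In the remaining case $|A|\leq h<s(A)$. So $(F,Q)=(A,B)$ is an $h$-small split,
and $A$ itself is a chip of size at most $h$. Let $r=\lceil\sqrt{\ell/h}\rceil$
and $\tau=\lceil2^{\ell/r+rh}\rceil$. If $|\cJ_h(C,B)|\leq\tau$, then
Lemma~\ref{lem:small}(a) with $t=h$ finds $C$ in time $O^*(p2^h\tau)$.

Suppose that $|\cJ_h(C,B)|>\tau$. The union of an $r$-tuple of members of
$\cJ_h(C,B)$ belongs to $\cJ_{rh}(C,B)$. Such a union has at most $2^{rh}$
subsets and so arises from at most $(2^{rh})^r$ tuples. Therefore
\[
  |\cJ_{rh}(C,B)|>(\tau/2^{rh})^r\geq2^\ell\geq d.
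\]
Distinct affordable sets $J$ give distinct members $A\cup J$ of $\cD$, so some
member of $\cJ_{rh}(C,B)$ is not affordable. Lemma~\ref{lem:small}(b) with
$t=rh$ finds $C$ in time $O^*(p4^{(r+1)h})$.

Each of $\ell/r$, $rh$, and $\log\binom{\ell+2h}{2h}=O(h\log(2\ell/h))$ is
$O(\sqrt{h\ell})$. Since $\ell=O(\log p)$, running all four procedures in every
round stays within the claimed time.
\end{proof}

In a sparse graph the vertices of low degree alone make the pit so large that
the factor $2^{3k/2}$ becomes negligible.

\begin{corollary}
Let $G$ have at most $cn$ edges, where $c\geq1$ is a constant, and let $k<n$.
Then we can compute $\pit(G,k)$ in time $O^*\big(p^{1+15c/\log_2(n/k)}\big)$.
\end{corollary}
\begin{proof}
Let $j=\lfloor k/(5c)\rfloor$. If $j=0$, then $k$ is bounded and
Theorem~\ref{thm:fpt} gives time $O^*(p)$. So let $j\geq1$, which implies
$k\leq10cj$. At least $n/2$ vertices have degree at most $4c$. Any $j$ of them
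form a set $U$ with $|N[U]|\leq k$, which is winning by Lemma~\ref{lem:extend}.
Hence $p\geq(n/(2j))^j\geq(n/k)^j$. It follows that
$2^{3k/2}\leq2^{15cj}\leq p^{15c/\log_2(n/k)}$, and Theorem~\ref{thm:fpt}
applies.
\end{proof}

For instance, planar graphs have fewer than $3n$ edges and treewidth
$O(\sqrt n)$. On them the exponent is $1+O(1/\log n)$ for all $k\leq\tw(G)+1$.

\section{Conclusion and Outlook}

Positive-instance driven graph searching does not have to compare all pairs of
positive subinstances. The pit can always be computed with an exponent below
$1.96$, and with the exponent $1+o(1)$ unless its size is polynomially bounded
in that of its largest subcube.

It remains open whether time $O^*(p)$, or at least $O^*(p^{1+o(1)})$, is
possible on all inputs. By Theorem~\ref{thm:almost}, the second question only
concerns pits with $\mu=\Omega(\log p)$, and we have no reason to believe that
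our exponent is optimal for them. We have not implemented the algorithms. The
triangle listing of Lemma~\ref{lem:triangle} and the sampling of
Lemma~\ref{lem:sample} seem to be the parts that could most easily be combined
with existing sieves.

\end{document}
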